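\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ue}{u^\ep}
\newcommand{\n}{\nabla}
\newcommand{\om}{\Omega}
\newcommand{\ombar}{\overline{\Omega}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\el}{\ep|\ln\ep|}
\newcommand{\Lz}{\mathcal L}
\renewcommand{\div}{\operatorname{div}}

\title{The optimal rate of convergence of an inhomogeneous and anisotropic Allen-Cahn equation, for all times and up to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $u_t=m^{-1}\div[m\,a_p(x,\n u)]+\ep^{-2}f(u)$, with a balanced bistable nonlinearity and the natural boundary condition, in an arbitrary smooth bounded domain. For every Lipschitz initial datum, the transition layer stays between two generalized motions by anisotropic mean curvature which start from levels $O(\el)$ apart. This holds on every bounded time interval, through singularities, fattening and contact with the boundary. The rate is optimal: the logarithm appears whenever a smooth interface hits the boundary with nonzero speed, even for the usual Allen-Cahn equation. As long as the motion is classical, with or without a contact line, the error is $O(\ep)$.
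\end{abstract}

\section{Introduction}

A diffuse interface model remains well posed when its interfaces pinch off or run into the wall of the container. We ask how accurately it follows the sharp interface law after such events. Let $\om\subset\R^N$, $N\ge2$, be a smooth bounded domain with outer unit normal $\nu$. The energy
\[
\mathcal F(u)=\int_\om\Big[a(x,\n u)+\frac1{\ep^2}W(u)\Big]m(x)\,dx
\]
has, in $L^2(m\,dx)$, the gradient flow
\[
(P^\ep)\quad\begin{cases}
u_t=\dfrac1{m}\div\big[m\,a_p(x,\n u)\big]+\dfrac1{\ep^2}f(u)&\text{in }\om\times(0,\infty),\\[4pt]
a_p(x,\n u)\cdot\nu=0&\text{on }\partial\om\times(0,\infty),\\
u(\cdot,0)=u_0&\text{in }\om,
\end{cases}
\]
where $f=-W'$. Its formal limit is the law $V_{n,\phi}=-\kappa_\phi$ of motion by mean curvature in the Finsler metric whose dual is $\phi^0=\sqrt{2a}$, see \cite{BP}. In level set form this law reads
\[
(P^0)\quad\begin{cases}
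v_t=F(x,\n v,D^2v):=\dfrac{\phi^0(x,\n v)}{m}\div\big[m\,\phi^0_p(x,\n v)\big]&\text{in }\om\times(0,\infty),\\[4pt]
a_p(x,\n v)\cdot\nu=0&\text{on }\partial\om\times(0,\infty),\\
v(\cdot,0)=u_0&\text{in }\om.
\end{cases}
\]

Alfaro, Garcke, Hilhorst, Matano and Sch\"atzle \cite[Theorem 1.6]{AGHMS} proved that a transition layer forms in a time of order $\ep^2|\ln\ep|$ and then stays within $O(\ep)$ of the limit interface. Their theorem requires a nondegenerate $C^2$ initial datum, and it applies while the interface is smooth and away from $\partial\om$. Our aim is to find the optimal estimate when all of these restrictions are removed.

We make the following assumptions.
\begin{enumerate}
\item $f$ is smooth, its only zeros are $0<\alpha<1$, and
\[
f'(0)<0,\qquad \mu:=f'(\alpha)>0,\qquad f'(1)<0,\qquad W(0)=W(1)=0.
\]
\item On $\ombar\times(\R^N\setminus\{0\})$ the function $a$ is positive and of class $C^3$, the matrix $a_{pp}$ is positive definite, and $a(x,\lambda p)=\lambda^2a(x,p)$ for $\lambda>0$.
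\item $m\in C^{1,1}(\ombar)$ is positive, and $u_0$ is Lipschitz continuous.
\end{enumerate}
These cover the setting of \cite{AGHMS}, where strict convexity is also used in the form $a_{pp}>0$. We do not need $a$ to be even in $p$.

Problem $(P^\ep)$ has a unique weak solution $\ue$, which is bounded uniformly in $\ep$ (see \cite{AGHMS}). We may therefore assume that $K_f:=\sup_\R|f'|$ is finite. Since $a_p=a_{pp}\,p$, the function $\ue$ solves a linear uniformly parabolic conormal problem with bounded coefficients. By the De Giorgi--Nash theorem it is continuous on $\ombar\times[0,\infty)$.

\begin{defi}\label{d:visc}
A bounded lower semicontinuous function $v$ on $\ombar\times[0,\infty)$ is a viscosity super-solution of $(P^0)$ if $v(\cdot,0)\ge u_0$ and if, whenever $\varphi\in C^{2,1}$ and $v-\varphi$ has a local minimum at $(x,t)$ with $t>0$, we have there
\[
\varphi_t\ge F_*(x,\n\varphi,D^2\varphi),\qquad\text{or}\qquad x\in\partial\om\ \text{ and }\ a_p(x,\n\varphi)\cdot\nu\ge0 .
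\]
Lower and upper stars denote semicontinuous envelopes. Sub-solutions are defined symmetrically, and a solution is both a sub- and a super-solution.
\end{defi}

Problem $(P^0)$ has a unique viscosity solution $v$. We refer to \cite{Ba,IS} for the general theory, and to Remark \ref{r:wp} for a derivation under our assumptions. Our main result is the following. Throughout the paper
\[
t^\ep:=\mu^{-1}\ep^2|\ln\ep|,\qquad \eta_0:=\min(\alpha,1-\alpha).
\]

\begin{thm}[Generation and motion of interface for all times]\label{t:main}
There exist $L=L(\om,a,m)>0$ and $C=C(\om,a,m,f,u_0)>0$ with the following property. For every $\eta\in(0,\eta_0)$ there is $\ep_0>0$ such that, for all $\ep\in(0,\ep_0)$, $x\in\ombar$ and $t\ge t^\ep$,
\begin{equation}\label{main}
\ue(x,t)\in\begin{cases}
[-\eta,1+\eta]&\text{in all cases},\\
[-\eta,\eta]&\text{if }\ v(x,t)\le\alpha-Ce^{Lt}\el,\\
[1-\eta,1+\eta]&\text{if }\ v(x,t)\ge\alpha+Ce^{Lt}\el.
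\end{cases}
\end{equation}
For $t\ge Ct^\ep$ one can replace $\eta$ by $\ep^2$ in \eqref{main}.
\end{thm}

Nothing is assumed about the set $\{u_0=\alpha\}$, the boundary values of $u_0$, or the convexity of $\om$. The estimate stays meaningful up to times of order $|\ln\ep|$.

\begin{cor}[Convergence]\label{c:conv}
Let $\tilde u$ be the indicator function of $\{v>\alpha\}$. Then $\ue\to\tilde u$ locally uniformly in $\{(x,t)\in\ombar\times(0,\infty):v\ne\alpha\}$. For almost every $k\in\R$, the solutions with initial datum $u_0+k$ satisfy $\|\ue-\tilde u\|_{L^1(\om\times(0,T))}=O(\el)$ for every $T>0$.
\end{cor}

It is natural to ask whether the logarithm in \eqref{main} can be dropped. It can while the motion is classical, even if the interface meets $\partial\om$.

\begin{defi}\label{d:cl}
The sets $\Gamma_t=\{x\in\ombar:\psi(x,t)=0\}$ form a \emph{classical motion} on $[0,T]$ if $\psi$ and $\n\psi$ belong to $C^{2,1}(\R^N\times[0,T])$ and
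\[
\n\psi\ne0\ \text{ and }\ \psi_t=F(x,\n\psi,D^2\psi)\ \text{ on }\Gamma_t,\qquad a_p(x,\n\psi)\cdot\nu=0\ \text{ on }\Gamma_t\cap\partial\om .
\]
\end{defi}

For such a motion, $|\psi(x,t)|$ is comparable on $\ombar$ with the distance from $x$ to $\Gamma_t$ (see Section \ref{s:cl}).

\begin{thm}[Classical motion and thickness of interface]\label{t:cl}
Let $\Gamma_t$ be a classical motion on $[0,T]$. Assume that $u_0\in C^2(\ombar)$, that $u_0-\alpha$ has the same sign as $\psi(\cdot,0)$, that $\n u_0\ne0$ on $\Gamma_0$, and that $a_p(x,\n u_0)\cdot\nu=0$ on $\partial\om$ near $\Gamma_0\cap\partial\om$. Let $\eta\in(0,\eta_0)$. There are $C,\ep_0>0$ such that, for $\ep\in(0,\ep_0)$ and $t^\ep\le t\le T$,
\begin{equation}\label{cl}
|\ue|\le\eta\ \text{ where }\psi\le-C\ep,\qquad |\ue-1|\le\eta\ \text{ where }\psi\ge C\ep .
\end{equation}
Moreover, the layer $\{\eta<\ue(\cdot,t)<1-\eta\}$ has volume at most $C\ep$ for all $t\in[t^\ep,\infty)$.
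\end{thm}

The case $\Gamma_t\subset\om$ of \eqref{cl} is the theorem of \cite{AGHMS}. For the whole range of times, however, the $O(\ep)$ estimate is false. It breaks down just before an interface collides with the boundary.

\begin{thm}[Optimality]\label{t:opt}
Let $\psi\in C^{2,1}(\R^N\times[0,T])$ define a classical motion on $[0,T']$ for every $T'<T$. Assume that this motion hits $\partial\om$ at a point $x_*$ at time $T$ with nonzero speed, in the sense that
\begin{equation}\label{hit}
\psi(x_*,T)=0,\qquad\n\psi(x_*,T)=\lambda_*\nu(x_*),\qquad\lambda_*\psi_t(x_*,T)<0 .
\end{equation}
Then there are $\eta,c>0$ such that, for every small $\ep$, at some point of $\ombar\times[T-\el,T)$ we have
\begin{equation}\label{fail}
\psi\le-c\el\ \text{ and }\ \ue>\eta,\qquad\text{or}\qquad\psi\ge c\el\ \text{ and }\ \ue<1-\eta .
\end{equation}
In \eqref{main}, $\el$ cannot be replaced by $o(\el)$, even if $a=|p|^2/2$, $m=1$, and $u_0$ is smooth with a nondegenerate initial interface contained in $\om$.
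\end{thm}

We do not decide whether, for smooth data, the logarithm can be removed when the interface develops singularities but never touches $\partial\om$.

\begin{rem}\label{r:sym}
The substitution of $1-u$, $1-v$, $-f(1-\cdot)$ and $a(x,-p)$ for $u$, $v$, $f$ and $a(x,p)$ preserves the assumptions. It is therefore enough to prove upper bounds for $\ue$.
\end{rem}

The paper is arranged as follows. Section \ref{s:fin} collects what we need on Finsler metrics, and Section \ref{s:comp} contains the comparison tools. Section \ref{s:gen} treats the generation of interface for Lipschitz data. Section \ref{s:mot} is the core of the paper. There we attach to each point $y$ of a sublevel set of $v$ a radial layer of radius $r$ of order $\el$. The center is pushed into $\om$ by a multiple of $r^2$, and the radius varies with $y$. These two corrections give the boundary conditions of $(P^\ep)$ and of $(P^0)$ respectively, while the eikonal equation stays exact. Theorems \ref{t:main}, \ref{t:cl} and \ref{t:opt} are proved in Sections \ref{s:proof}, \ref{s:cl} and \ref{s:opt}.

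We close the introduction with earlier work. For the Laplacian, convergence past singularities is due to Evans, Soner and Souganidis \cite{ESS}. We use their idea of placing the whole layer on one side of a generalized interface. Alfaro, Droniou and Matano \cite{ADM} obtained the rate $\el$ for the Laplacian without boundary effects. Theirs is the closest predecessor of Theorem \ref{t:main}. For $x$-independent anisotropies, convergence to the level set flow was proved by Elliott and Sch\"atzle \cite{ES} (for a double obstacle potential) and by Giga, Ohtsuka and Sch\"atzle \cite{GOS}. Laux, Stinson and Ullrich \cite{LSU} proved a conditional convergence to $BV$ solutions.

With boundary contact, global convergence without a rate was shown by Katsoulakis, Kossioris and Reitich \cite{KKR} in convex domains, and by Barles and Souganidis \cite{BS} and Barles and Da Lio \cite{BDL} in general domains. See \cite{MT,Ka} for varifold limits. The error estimates with boundary contact that we know of concern the Laplacian and classical motions \cite{Ch,AM,Mo,HM}, and the last three of these papers assume well-prepared data. The mechanism behind Theorem \ref{t:opt} is the exponentially small attraction of a layer by a Neumann boundary, which is familiar in one dimension \cite{CP}.

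\section{Finsler metrics and preliminary estimates}\label{s:fin}

The letters $C,c$ denote positive constants independent of $\ep$, and $\ep$ is always small. We fix a smooth function $b$ on $\R^N$, with bounded derivatives, which is negative in $\om$ and equals the Euclidean signed distance near $\partial\om$. Thus $\n b=\nu$ on $\partial\om$. By interpolating with $|p|^2/2$, we extend $a$ to all $x\in\R^N$ so that assumption 2 holds uniformly.

\subsection{The anisotropic operators}

There is $\beta_0>0$ with $\beta_0I\le a_{pp}\le CI$. Hence $a_p(x,\cdot)$ is Lipschitz and strongly monotone. In particular
\begin{equation}\label{obl}
a_p(x,p+s\nu)\cdot\nu\ge a_p(x,p)\cdot\nu+\beta_0s\qquad(s\ge0).
\end{equation}
Let $e_1(x,p),\dots,e_N(x,p)$ be the columns of $(I-\phi^0_p\otimes p/\phi^0)\,a_{pp}^{1/2}$. They are $C^1$ for $p\neq0$ and homogeneous of degree zero. Euler's identities give $e_i\cdot p=0$ and $\sum_ie_i\otimes e_i=a_{pp}-\phi^0_p\otimes\phi^0_p=\phi^0\phi^0_{pp}$. Therefore
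\begin{equation}\label{F}
F(x,p,X)=\sum_iXe_i\cdot e_i+F(x,p,0),
\end{equation}
where $F(x,p,0)$ is locally Lipschitz, and for $\lambda>0$ and $\xi\in\R^N$
\begin{equation}\label{geo}
F(x,\lambda p,\lambda X+p\otimes\xi+\xi\otimes p)=\lambda F(x,p,X).
\end{equation}
We write
\[
\Delta_\phi w=\frac1m\div\big[m\,a_p(x,\n w)\big],\qquad \Lz w=w_t-\Delta_\phi w-\ep^{-2}f(w).
\]
Since $a_p=\phi^0\phi^0_p$, we have $\Delta_\phi w=G(x,\n w,D^2w)$ where $\n w\ne0$, with
\begin{equation}\label{G}
G(x,p,X)=F(x,p,X)+X\phi^0_p\cdot\phi^0_p+\phi^0_x\cdot\phi^0_p .
\end{equation}
Note that $F_*(x,0,0)=G^*(x,0,0)=0$. If $w\in C^2$, then $D^2w$ and $\Delta_\phi w$ vanish a.e.\ on $\{\n w=0\}$. For $C^2$ functions $w,h,U$ with $U'\ge0$ we thus have, almost everywhere,
\begin{gather}
|\Delta_\phi w|\le C(|\n w|+|D^2w|),\qquad\Delta_\phi U(w)=U'\Delta_\phi w+2a(x,\n w)U'',\label{lap}\\
|\Delta_\phi(w+h)-\Delta_\phi w|\le C\Big(|\n h|+|D^2h|+\min\Big\{1,\frac{|\n h|}{|\n w|}\Big\}|D^2w|\Big).\label{pert}
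\end{gather}
The last bound comes from $|a_{pp}(x,p+q)-a_{pp}(x,p)|\le C\min\{1,|q|/|p|\}$.

\subsection{The Finsler distance}

Let $\phi(x,\xi)=\max\{p\cdot\xi:\phi^0(x,p)\le1\}$. Let $\delta(y,x)$ be the infimum of $\int_0^1\phi(\gamma,\dot\gamma)$ over all paths from $y$ to $x$ \emph{in $\R^N$}. It is comparable with $|x-y|$. We write $D^2w[\xi]$ for $D^2w\,\xi\cdot\xi$.

\begin{lem}\label{l:dist}
There is $r_0>0$ such that $\delta$ is $C^2$ on $\{0<\delta<r_0\}$. On this set, with $p=\n_x\delta$ and $\bar p=-\n_y\delta$,
\begin{gather}
\phi^0(x,p)=1,\qquad|p-\bar p|\le C\delta,\qquad|\delta\,a_p(x,p)-(x-y)|\le C\delta^2,\label{d1}\\
D^2\delta[(\zeta,\xi)]\le C\Big(\frac{|\xi-\zeta|^2}\delta+\delta\,(|\xi|^2+|\zeta|^2)\Big)\qquad(\zeta,\xi\in\R^N).\label{d2}
\end{gather}
\end{lem}

\begin{proof}
The function $\delta^2/2$ is the least action for the Hamiltonian $a$. A minimizer solves $\dot\gamma=a_p(\gamma,P)$, $\dot P=-a_x(\gamma,P)$ on $[0,1]$, with $\phi^0(\gamma,P)\equiv\delta$. For $P(0)\ne0$ small, $\gamma(1)$ is a $C^2$ function of $(y,P(0))$, and its derivative in $P(0)$ is $a_{pp}(y,P(0))+O(|P(0)|)$. So $P(0)\mapsto\gamma(1)$ is strongly monotone near $0$, hence injective. By the implicit function theorem, $P(0)$ and $\delta=\phi^0(y,P(0))$ are $C^2$ in $(y,x)$. The first variation formula gives $\delta p=P(1)$ and $\delta\bar p=P(0)$. As $|\dot P|+|\ddot\gamma|\le C\delta^2$, we obtain \eqref{d1}.

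Next let $J(s)=(1-s)\zeta+s\xi$. The length of $\gamma+hJ$ is at least $\delta(y+h\zeta,x+h\xi)$, with equality at $h=0$. Hence
\[
D^2\delta[(\zeta,\xi)]\le\int_0^1D^2\phi(\gamma,\dot\gamma)[(J,\dot J)]\,ds\le C\int_0^1\big(\delta|J|^2+|J||\dot J|+\delta^{-1}|\dot J|^2\big)ds
\]
by homogeneity, and \eqref{d2} follows.
\end{proof}

\subsection{The layer profile}

Let $U_0$ solve $U_0''+f(U_0)=0$ with $U_0(-\infty)=0$, $U_0(0)=\alpha$, $U_0(\infty)=1$. From $U_0'=\sqrt{2W(U_0)}$ we get, for some $\lambda_0>0$,
\begin{equation}\label{U0}
U_0'>0,\qquad|U_0''|\le CU_0',\qquad\min(U_0,1-U_0)+U_0'\le Ce^{-\lambda_0|z|}.
\end{equation}
Set $Z=4|\ln\ep|/\lambda_0$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Define
\[
V(z)=\chi(z+Z)U_0(z)\quad(z\le0),\qquad V(z)=1-\chi(Z-z)(1-U_0(z))\quad(z\ge0).
\]
Then $V'\ge0$, $V=0$ for $z\le-Z$, $V=1$ for $z\ge Z$, and $\|V-U_0\|_{C^2}\le\ep^3$. Now $f'<0$ near $0$ and $1$, and $U_0'$ has a positive lower bound on bounded sets. So there are $\beta,Q_0,C_1>0$ such that
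\begin{equation}\label{fQ}
f(U+Q)-f(U)\le Q\,(C_1U'-2\beta)\qquad\text{for }U\in\{U_0,V\},\ 0\le Q\le Q_0 .
\end{equation}
Since $|V''+f(V)|\le C\ep^3$, it follows that
\begin{equation}\label{V}
V''+f(V+\ep^2)\le C_1\ep^2V'\qquad\text{on }\R.
\end{equation}

\section{Comparison principles}\label{s:comp}

A \emph{super-solution of $(P^\ep)$} is a function $u^+\in C^{2,1}$ with $\Lz u^+\ge0$ a.e.\ and $a_p(x,\n u^+)\cdot\nu\ge0$ on $\partial\om$. We need a localized form of the comparison principle of \cite[Section 4]{AGHMS}.

\begin{lem}\label{l:comp}
Let $u^+$ be a super-solution on a time interval starting at $t_0$, and let $x_*\in\ombar$. Then
\[
I(t):=\int_\om(\ue-u^+)_+^2\,e^{-2|x-x_*|/\ep}\,m\,dx\le e^{C(t-t_0)/\ep^2}I(t_0).
\]
In particular, the inequality $\ue\le u^+$ is preserved in time.
\end{lem}

\begin{proof}
Let $w=(\ue-u^+)_+$ and $\zeta=e^{-|x-x_*|/\ep}$. Testing with $w\zeta^2$ gives
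\[
\tfrac12I'+\beta_0\int|\n w|^2\zeta^2m\le\frac C\ep\int|\n w|\,w\,\zeta^2m+\frac{K_f}{\ep^2}I .
\]
We conclude by the inequalities of Young and Gronwall.
\end{proof}

\begin{lem}\label{l:touch}
Let $\varphi\in C^{2,1}$, $x_0\in\ombar$ and $t_0>0$. All derivatives below are taken at $(x_0,t_0)$.
\begin{enumerate}
\item[(i)] Suppose that $\ue-\varphi$ has a local maximum at $(x_0,t_0)$, and that $a_p(x_0,\n\varphi)\cdot\nu\ge0$ if $x_0\in\partial\om$. Then $\varphi_t\le G^*(x_0,\n\varphi,D^2\varphi)+\ep^{-2}f(\ue)$.
\item[(ii)] Let $v$ be a super-solution of $(P^0)$ and $E=\{v\le k\}$, $k\in\R$. Suppose that $\varphi|_E$ has a local maximum at $(x_0,t_0)\in E$, and that $a_p(x_0,\n\varphi)\cdot\nu\le0$ if $x_0\in\partial\om$. Then $\varphi_t\ge F_*(x_0,\n\varphi,D^2\varphi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Using $|x-x_0|^4+(t-t_0)^2$ and adding a constant, we may assume that the maximum is strict and equals $0$. Suppose first that $x_0\in\om$, or that the boundary inequality is strict.

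If (i) fails, then near $(x_0,t_0)$ we have $\varphi_t-\Delta_\phi\varphi>\ep^{-2}f(\ue)$ a.e., and $a_p(x,\n\varphi)\cdot\nu\ge0$ at boundary points. For small $h>0$, the function $w=(\ue-\varphi+h)_+$ is nonzero and compactly supported in such a relative neighborhood. Testing with $w$ gives
\[
\iint\big[w_tw+(a_p(x,\n\ue)-a_p(x,\n\varphi))\cdot\n w\big]m<0 .
\]
This is absurd, since the first term integrates to zero and the second is nonnegative.

For (ii), let $c_j\le1/j$ be the minimum of $j^{-1}e^{j(v-k)}-\varphi$ over a small compact neighborhood. As $j\to\infty$, any limit of minimum points lies in $E\cap\{\varphi\ge0\}$, so these points tend to $(x_0,t_0)$. At them, $k+j^{-1}\ln(j(\varphi+c_j))$ touches $v$ from below. Definition \ref{d:visc} and \eqref{geo} give the inequality for $\varphi$ at these points, and we let $j\to\infty$.

Finally, let $x_0\in\partial\om$ with equality in the boundary condition. Replace $\varphi$ by $\varphi+hb$ in (i), and by $\varphi-hb$ in (ii). As $h\downarrow0$ the new maximum points tend to $(x_0,t_0)$. Each of them either has $x\in\om$ or equals $(x_0,t_0)$, where the boundary inequality is now strict by \eqref{obl}. We apply the previous case and pass to the limit.
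\end{proof}

\section{Generation of the interface}\label{s:gen}

Extend $u_0$ to a Lipschitz function on $\R^N$, and let $u_{0,h}$ be its mollification at scale $h\in(0,1]$. For $\Lambda_0$ large, \eqref{obl} shows that $g_h=u_{0,h}+\Lambda_0h+he^{\Lambda_0b/h}$ satisfies, on $\ombar$,
\begin{equation}\label{gh}
u_0\le g_h\le u_0+Ch,\qquad|\n g_h|+h|D^2g_h|\le C,\qquad a_p(x,\n g_h)\cdot\nu>0\ \text{ on }\partial\om .
\end{equation}

\begin{lem}\label{l:sqrt}
Every super-solution of $(P^0)$ satisfies $v(x,t)\ge u_0(x)-C\sqrt t$ for $t\le1$.
\end{lem}

\begin{proof}
By symmetry there is $g_h^-\le u_0$ with the properties corresponding to \eqref{gh}. Let $\varphi=g_h^--C't/h-\theta/(2-t)$, with $C'$ large and $\theta>0$. It violates both alternatives in Definition \ref{d:visc} everywhere, so $v-\varphi$ has no negative minimum on $\ombar\times[0,2)$. Let $\theta\to0$ and take $h=\sqrt t$.
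\end{proof}

\begin{prop}\label{p:gen}
There are $K_1\ge1$ and $M_0>0$ such that, with $t_1=K_1t^\ep$, the following holds for every $\eta\in(0,\eta_0)$ and all small $\ep$.
\begin{enumerate}
\item[(i)] $\ue\le1+\eta$ for $t\ge t^\ep$, and $\ue\le1+\ep^2$ for $t\ge t_1$.
\item[(ii)] If $u_0(x)\le\alpha-M_0\el$, then $\ue(x,t)\le\eta$ for $t^\ep\le t\le t_1$, and $\ue(x,t_1)\le\ep^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y(\tau,\xi)$ solve $Y_\tau=f(Y)$ with $Y(0,\xi)=\xi$. By Lemma \ref{l:comp}, $\ue\le Y(t/\ep^2,1+\sup|u_0|)$. The right-hand side tends to $1$ exponentially in $t/\ep^2$, which gives (i) for large $K_1$.

Now take $\xi=\alpha-\el$. The time that $Y(\cdot,\xi)$ needs to reach $\eta/2$ is
\[
\int_{\eta/2}^\xi\frac{dq}{|f(q)|}=\mu^{-1}\big(|\ln\ep|-\ln|\ln\ep|\big)+O(1)\le\mu^{-1}|\ln\ep| .
\]
Below $\alpha/2$ it decays at a fixed exponential rate. Hence $Y(t_1/\ep^2,\xi)\le\ep^3$ for a large $K_1$ independent of $\eta$. Set
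\[
w=Y(t/\ep^2,\xi)+H,\qquad H=\ep\exp\Big(\frac{g_\ep(x)-\xi}\ep+\frac{\Lambda t}{\ep^2}\Big).
\]
By \eqref{lap} and \eqref{gh}, $\Lz w\ge\ep^{-2}(\Lambda-C-K_f)H\ge0$ for $\Lambda$ large, and $w$ satisfies the boundary inequality. Also $w(\cdot,0)\ge g_\ep\ge u_0$, because $e^s\ge s$. Thus $\ue\le w$. If $M_0$ is large, then $H\le\ep^3$ at the points considered in (ii), which proves (ii).
\end{proof}

\section{Motion of the interface}\label{s:mot}

\subsection{Construction of a family of barriers}

Fix $T>0$ and put $\ell=\ep Z=4\el/\lambda_0$. For $x,y\in\ombar$ and $0\le t\le T$ define
\[
\rho(t)=2\ell e^{L(T-t)},\qquad r(y,t)=\rho\,e^{-\Lambda_2b(y)},\qquad\hat y=y-\Lambda_1\rho^2\,\n b(y),
\]
and
\begin{equation}\label{Phi}
d(x,y,t)=\delta(\hat y,x)-r(y,t),\qquad\Phi(x,y,t)=V\Big(\frac{d(x,y,t)}\ep\Big)+\ep^2 .
\end{equation}
Weights built from $b$ are customary in uniqueness proofs for Neumann problems \cite{Ba,IS}. Here it is essential that neither $r$ nor $\hat y$ depends on $x$. Indeed, any error in the eikonal equation would be multiplied by $\ep^{-2}$ in $(P^\ep)$.

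\begin{lem}\label{l:key}
There are $\Lambda_1,\Lambda_2,L,\rho_0>0$, depending only on $\om,a,m$, such that the following holds if $\rho(0)\le\rho_0$. We have $d(y,y,t)\le-\ell$. Near every point where $|d|\le\ell$ the function $d$ is $C^2$, and at such a point $p=\n_xd$ and $q=-\n_yd$ satisfy:
\begin{enumerate}
\item[(i)] $\phi^0(x,p)=1$ (in a whole neighborhood), and $q\ne0$;
\item[(ii)] $a_p(x,p)\cdot\nu(x)>0$ if $x\in\partial\om$;
\item[(iii)] $a_p(y,q)\cdot\nu(y)<0$ if $y\in\partial\om$;
\item[(iv)] $\displaystyle\sum_iD^2_{(x,y)}d\,\big[(e_i(x,p),e_i(y,q))\big]+F(x,p,0)-F(y,q,0)\le d_t-\ell$.
\end{enumerate}
\end{lem}

\subsection{Proof of Lemma \ref{l:key}}

We choose $\Lambda_1$, then $\Lambda_2$, then $\rho_0$, and finally $L$. In particular $\Lambda_1\rho_0$ is as small as we wish. Constants $C$ do not depend on $\Lambda_1,\Lambda_2,L$, while constants $C'$ may depend on $\Lambda_1$ and $\Lambda_2$.

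We have $2\ell\le\rho\le r\le C'\rho$, so that $d(y,y,t)\le C\Lambda_1\rho^2-\rho\le-\ell$. Let now $|d|\le\ell$. Then $\delta=\delta(\hat y,x)$ lies in $[r/2,3r/2]$, and $|x-y|\le Cr$. So Lemma \ref{l:dist} applies at $(\hat y,x)$, and
\begin{equation}\label{q}
q=q_0-\Lambda_2r\,\n b(y),\qquad q_0=(I-\Lambda_1\rho^2D^2b(y))\,\bar p,\qquad|q_0-p|\le Cr .
\end{equation}
This proves (i).

\subsubsection{The boundary condition in $x$}
Let $x\in\partial\om$. Then $|b(y)|\le C'\rho_0$. For small $\rho_0$ this gives $r\le2\rho$ and $b(\hat y)=b(y)-\Lambda_1\rho^2\le-\Lambda_1\rho^2$. By \eqref{d1} and Taylor's formula for $b$,
\[
\delta\,a_p(x,p)\cdot\nu(x)\ge(x-\hat y)\cdot\n b(x)-C\rho^2\ge b(x)-b(\hat y)-C\rho^2\ge(\Lambda_1-C)\rho^2 .
\]
We fix $\Lambda_1$ so that this is positive.

\subsubsection{The boundary condition in $y$}
Let $y\in\partial\om$. Then $r=\rho$ and $b(\hat y)=-\Lambda_1\rho^2$. Since $b(x)\le0$,
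\[
(x-\hat y)\cdot\nu(y)\le b(x)-b(\hat y)+C\rho^2\le(\Lambda_1+C)\rho^2 .
\]
By \eqref{d1}, \eqref{q} and $\delta\ge\rho/2$, we get $a_p(y,q_0)\cdot\nu(y)\le(2\Lambda_1+C)\rho$. Then \eqref{obl} yields
\[
a_p(y,q)\cdot\nu(y)\le(2\Lambda_1+C-\beta_0\Lambda_2)\rho .
\]
We fix $\Lambda_2$ so that this is negative.

\subsubsection{The differential inequality}
We have $|x-y|+|p-q|\le C'r$, and $p$ is bounded and bounded away from $0$. Hence $|F(x,p,0)-F(y,q,0)|\le C'r$. The vectors $\xi=e_i(x,p)$ and $\zeta=e_i(y,q)$ are bounded, with $|\xi-\zeta|\le C'r$. The first and second derivatives of $y\mapsto\hat y-y$ are bounded by $C'\rho^2$, and $|D^2_yr|\le C'r$. The chain rule and \eqref{d2} therefore give $D^2_{(x,y)}d\,[(\xi,\zeta)]\le C'r$. So the left-hand side of (iv) is at most $C'r$. On the other hand, for small $\rho_0$,
\[
d_t=Lr-2L\Lambda_1\rho^2\,\bar p\cdot\n b(y)\ge Lr/2 .
\]
Since $r\ge\ell$, (iv) holds for $L$ large. \qed

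\subsection{Comparison with the level set flow}

\begin{prop}\label{p:mot}
Let $v$ be a super-solution of $(P^0)$, $k\in\R$ and $E=\{v\le k\}$. Assume that $t_1<T$, $\rho(0)\le\rho_0$ and $\ell\ge C_1\ep$. If
\begin{equation}\label{ord}
\ue(x,t)\le\Phi(x,y,t)\qquad\text{for all }x\in\ombar\text{ and all }y\text{ with }(y,t)\in E
\end{equation}
holds for $t=t_1$, then it holds for all $t\in[t_1,T)$.
\end{prop}

\begin{proof}
By Lemma \ref{l:key}, $\Phi$ is of class $C^2$. Let $\omega(t)=e^{K_ft/\ep^2}/(T-t)$, and suppose that \eqref{ord} fails at some time. Then
\[
M_j=\sup\Big\{\frac{\ue(x,t)-\Phi(x,y,t)}{\omega(t)}-j(t-s)^2:\ x\in\ombar,\ t_1\le t<T,\ (y,s)\in E\Big\}
\]
has a positive lower bound independent of $j\ge1$. As $E$ is closed, the supremum is attained, at a point $(x,t,y,s)$ with $|t-s|=O(j^{-1/2})$. For large $j$ we have $s>0$ and $t>t_1$, since otherwise a limit point would violate \eqref{ord} at time $t_1$. Fix such a $j$ and set
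\[
\Psi=\Phi(x,y,t)+\omega(t)\big(M_j+j(t-s)^2\big).
\]
Then $\ue(x,t)-\Psi$ attains its maximum $0$ at our point. There $\ue>\Phi$, so
\begin{equation}\label{time}
\Psi_t+\Psi_s=\Phi_t+\frac{\omega'}\omega(\ue-\Phi)>\Phi_t+\ep^{-2}\big(f(\ue)-f(\Phi)\big).
\end{equation}
Put $\lambda=\ep^{-1}V'(d/\ep)\ge0$.

\emph{Case $\lambda=0$.} Then $V''=0$ as well, so the first and second derivatives of $\Phi$ vanish. Also $f(\Phi)\le0$ by \eqref{V}. We apply Lemma \ref{l:touch}(i) to $\Psi$ as a function of $(x,t)$, and Lemma \ref{l:touch}(ii) to $-\Psi$ as a function of $(y,s)$. This gives $\Psi_t\le\ep^{-2}f(\ue)$ and $\Psi_s\le0$, contradicting \eqref{time}.

\emph{Case $\lambda>0$.} Then $|d|<\ell$, $\n_x\Psi=\lambda p$ and $\n_y\Psi=-\lambda q$. We apply the theorem on sums \cite[Theorem 3.2]{CIL} to $\ue$ on $\ombar\times(t_1,T)$ and to the zero function on the locally compact set $E\cap\{s>0\}$. For every $\theta>0$ it provides symmetric matrices $X,Y$ such that
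\begin{equation}\label{sums}
X\xi\cdot\xi-Y\zeta\cdot\zeta\le D^2_{(x,y)}\Phi\,[(\xi,\zeta)]+\theta(|\xi|^2+|\zeta|^2)\qquad(\xi,\zeta\in\R^N).
\end{equation}
Moreover, $(\Psi_t,\lambda p,X)$ and $(-\Psi_s,\lambda q,Y)$ are limits of triples $(\varphi_t,\n\varphi,D^2\varphi)$ taken at local maxima of $\ue-\varphi$ and of $\varphi|_E$, which tend to $(x,t)$ and $(y,s)$ respectively. The inequalities (ii) and (iii) of Lemma \ref{l:key} are strict, so Lemma \ref{l:touch} applies to these triples. In the limit,
\begin{equation}\label{two}
\Psi_t+\Psi_s\le G(x,\lambda p,X)-F(y,\lambda q,Y)+\ep^{-2}f(\ue).
\end{equation}

Now $D^2_{(x,y)}\Phi[(\xi,\zeta)]=\lambda D^2_{(x,y)}d[(\xi,\zeta)]+\ep^{-2}V''(p\cdot\xi-q\cdot\zeta)^2$. We use \eqref{sums} for the pairs $(e_i(x,p),e_i(y,q))$, for which the last term vanishes. We also use it for the pair $(n,0)$ with $n=\phi^0_p(x,p)$. Here $p\cdot n=1$, and differentiating $\phi^0(x,\n_xd)=1$ in the direction $n$ gives $D^2_xd[n]+\phi^0_x(x,p)\cdot n=0$. By \eqref{F}, \eqref{G} and Lemma \ref{l:key}(iv),
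\[
G(x,\lambda p,X)-F(y,\lambda q,Y)\le\lambda(d_t-\ell)+\ep^{-2}V''+C\theta .
\]
We insert this in \eqref{two}, let $\theta\to0$ and compare with \eqref{time}, where $\Phi_t=\lambda d_t$. With \eqref{V} we find
\[
\lambda\ell<\ep^{-2}\big(V''+f(V+\ep^2)\big)\le C_1\ep\lambda .
\]
This contradicts $\ell\ge C_1\ep$.
\end{proof}

\section{Proof of Theorem \ref{t:main} and Corollary \ref{c:conv}}\label{s:proof}

We prove the upper bounds in \eqref{main} for an arbitrary super-solution $v$ of $(P^0)$, with $C$ depending also on $\sup|v|$. Proposition \ref{p:gen}(i) gives the bounds $1+\eta$ and $1+\ep^2$. Since $\sqrt{t_1}\le C\el$, Lemma \ref{l:sqrt} and Proposition \ref{p:gen}(ii) settle the range $t^\ep\le t\le t_1$.

Let now $\bar t\ge t_1$. Take $T=\bar t+1$ and
\[
E=\{v\le\alpha-C_2\rho(0)\},\qquad\rho(0)=2\ell e^{LT},
\]
where $C_2$ is a large constant, independent of $T$ and $\ep$, with $C_2\rho_0>\alpha+\sup|v|$. If $\rho(0)>\rho_0$, then $E$ is empty and there is nothing to prove.

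Otherwise we check \eqref{ord} at time $t_1$. Let $(y,t_1)\in E$. If $d(x,y,t_1)\ge\ell$, then $\Phi=1+\ep^2\ge\ue(x,t_1)$. If $d(x,y,t_1)<\ell$, then $|x-y|\le C\rho(0)$, and Lemma \ref{l:sqrt} gives
\[
u_0(x)\le v(y,t_1)+C\sqrt{t_1}+C\rho(0)\le\alpha-(C_2-C)\rho(0)\le\alpha-M_0\el .
\]
Hence $\ue(x,t_1)\le\ep^2\le\Phi$.

Proposition \ref{p:mot} now applies. Taking $x=y$ and using $d(y,y,\bar t)\le-\ell$, we obtain $\ue(y,\bar t)\le\ep^2$ whenever $v(y,\bar t)\le\alpha-2C_2e^{L(\bar t+1)}\ell$. The smallness required of $\ep$ does not depend on $\bar t$. By Remark \ref{r:sym}, Theorem \ref{t:main} is proved.

The first assertion of Corollary \ref{c:conv} follows from the continuity of $v$. For the second, note that $v+k$ solves $(P^0)$ with datum $u_0+k$. For almost every $k$, the monotone functions $s\mapsto|\{v\le s\}\cap(\om\times(0,T))|$, $T\in\mathbb N$, are all differentiable at $s=\alpha-k$. For such $k$, the part of $\om\times(0,T)$ where $|v+k-\alpha|<Ce^{LT}\el$ or $t<t_1$ has measure $O(\el)$. Elsewhere $|\ue-\tilde u|\le\ep^2$. \qed

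\begin{rem}\label{r:wp}
The proof did not use the well-posedness of $(P^0)$, and in fact implies it. Suppose that a sub-solution $\underline v$ and a super-solution $\overline v$ satisfy $\underline v(x,t)>k>\overline v(x,t)$ for some $t>0$. Then the solution of $(P^\ep)$ with datum $u_0+\alpha-k$ tends to both $1$ and $0$ at $(x,t)$. Hence $\underline v\le\overline v$. Existence follows by Perron's method \cite{CIL}, with the barriers $\min(g_h+Ct/h,\max u_0)$ and their lower counterparts.
\end{rem}

\section{Classical motions: proof of Theorem \ref{t:cl}}\label{s:cl}

On $\Gamma_t\cap\partial\om$ the vector $a_p(x,\n\psi)$ is orthogonal to $\n b$ but not to $\n\psi$. So $\n\psi$ and $\n b$ are linearly independent there. By compactness and the implicit function theorem, the following holds for $x\in\ombar$, uniformly in $t$.
\begin{itemize}
\item[(T)] If $|\psi(x,t)|$ is small, then $x$ is within $C|\psi|$ of $\Gamma_t$. If $|\psi(x,t)|+|b(x)|$ is small, then $x$ is within $C(|\psi|+|b|)$ of $\Gamma_t\cap\partial\om$.
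\end{itemize}
Property (T) is stable under $C^1$-small perturbations of $\psi(\cdot,t)$. It also holds for $u_0-\alpha$, so that $|u_0-\alpha|$ and $|\psi(\cdot,0)|$ are comparable.

\subsection{A perturbed interface}

Let $P(t)=Ke^{L_1t}$ with $K\ge1$, and set $\psi^\ep=\psi+\ep Pe^{\Lambda b}$. We always take $\ep$ small after all constants have been chosen. On $\{\psi^\ep=0\}\cap\ombar$ we have $|\psi|\le\ep P$. By (T) and \eqref{obl}, at the boundary points of this set,
\[
a_p(x,\n\psi^\ep)\cdot\nu\ge(\beta_0\Lambda-C)\ep P .
\]
We fix $\Lambda$ so that this exceeds $\ep P\phi^0(x,\n\psi^\ep)$, and from now on let $C,c$ depend on $\Lambda$. The left-hand side is at most $C\ep P$. Near $\Gamma_t$ the function $\psi_t-F(x,\n\psi,D^2\psi)$ is Lipschitz in $x$, so (T) also gives
\[
\psi^\ep_t-F(x,\n\psi^\ep,D^2\psi^\ep)\ge(cL_1-C)\ep P\qquad\text{on }\{\psi^\ep=0\}\cap\ombar .
\]

In this section $d(x,t)$ denotes the signed Finsler distance to $\{\psi^\ep(\cdot,t)=0\}$. That is, $d$ is the solution by characteristics of $\phi^0(x,\n d)=1$ which has the sign of $\psi^\ep$. It is defined in a fixed neighborhood of $\bigcup_t\Gamma_t\times\{t\}$ in $\R^N\times[0,T]$. The Hamiltonian flow is $C^2$ and $\n\psi^\ep\in C^{2,1}$, so $d$ and $\n d$ are bounded in $C^{2,1}$. On its zero set, \eqref{geo} and \eqref{G} give
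\[
d_t-\Delta_\phi d=\frac{\psi^\ep_t-F(x,\n\psi^\ep,D^2\psi^\ep)}{\phi^0(x,\n\psi^\ep)} .
\]
Using (T) for $\psi^\ep$, we obtain near $\Gamma_t$, with $C,c$ independent of $K$ and $L_1$,
\begin{align}
d_t-\Delta_\phi d&\ge(cL_1-C)\ep P-C|d|&&\text{in }\ombar,\label{c1}\\
|a_p(x,\n d)\cdot\n b|&\le C(|d|+|b|+\ep P)&&\text{in }\ombar,\label{c2}\\
a_p(x,\n d)\cdot\nu&\ge\ep P-C|d|&&\text{on }\partial\om.\label{c3}
\end{align}

\subsection{Construction of a super-solution}

Let $\tau=t/\ep^2$ and $B(x)=e^{\theta b(x)/\ep}$ with $0<\theta\le1$. Set
\begin{gather*}
\hat d=d-\ep e^{-\beta\tau}-M_2\ep^2B,\qquad z=\hat d/\ep,\qquad w=V(z),\\
u^+=w+Q,\qquad Q=\sigma e^{-\beta\tau}+M_1\ep B+M_3\ep^2,
\end{gather*}
where $\sigma=\min(\beta/C_1,Q_0/2,\eta/2)$. Away from $\Gamma_t$, $w$ is extended by $0$ or $1$. The terms in $e^{-\beta\tau}$ go back to Fife and McLeod \cite{FM} and are used as in \cite{Ch,AGHMS}. The terms in $B$ take care of the contact line.

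\begin{lem}
There are $\theta,M_1,M_2,M_3,L_1$ such that, for every large $K$ and all small $\ep$, $u^+$ is a super-solution of $(P^\ep)$ on $[0,T]$.
\end{lem}

\begin{proof}
Here $C$ is independent of all these parameters, and $C'$ may depend on $\theta$ and $M_2$. We use $|d|\le\ep(|z|+2)$, $(1+|z|)V'\le C$ and $|V''|\le CV'+C\ep^3$. We have
\[
\n\hat d=\n d-M_2\theta\ep B\n b,\qquad|D^2\hat d-D^2d+M_2\theta^2B\,\n b\otimes\n b|\le C'\ep .
\]
Also $B|\n b|^2\ge B-\ep$ and $B|b|\le\ep/\theta$. Together with \eqref{c2}, this gives
\[
\Delta_\phi\hat d\le\Delta_\phi d-\beta_0\theta^2M_2B+C'\ep,\qquad|2a(x,\n\hat d)-1|\le C'\ep^2(|z|+P).
\]
By \eqref{lap} and \eqref{c1} it follows that
\[
\Lz w\ge V'\Big[\frac\beta{\ep^2}e^{-\beta\tau}+\frac{\beta_0\theta^2M_2}\ep B+(cL_1-C')P\Big]-C' .
\]
Since $|D^2w|\le C|\n w|/\ep+C\ep$, inequality \eqref{pert} yields
\[
|\Delta_\phi u^+-\Delta_\phi w|\le C\theta M_1B/\ep+C\ep .
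\]
With \eqref{fQ} we arrive at $\Lz u^+\ge E_1+E_2+E_3$, where
\begin{align*}
E_1&=\ep^{-2}e^{-\beta\tau}\big[(\beta-C_1\sigma)V'+\beta\sigma\big],\\
E_2&=\ep^{-1}B\big[(\beta_0\theta^2M_2-C_1M_1)V'+(2\beta-C\theta)M_1\big],\\
E_3&=\big[(cL_1-C')P-C_1M_3\big]V'+2\beta M_3-C' .
\end{align*}
On $\partial\om$ we have $\n u^+=\ep^{-1}V'\n\hat d+\theta M_1\nu$. So \eqref{obl} and \eqref{c3} give
\[
a_p(x,\n u^+)\cdot\nu\ge E_4:=(K-C')V'+\beta_0\theta M_1-C .
\]
Clearly $E_1\ge0$. Choose $\theta$ with $C\theta\le2\beta$, and then $M_1$ with $\beta_0\theta M_1\ge C$. Next choose $M_2$ so that $E_2\ge0$, which fixes $C'$. Then choose $M_3$, and after it $L_1$, so that $E_3\ge0$. Finally $E_4\ge0$ for every $K\ge C'$.
\end{proof}

\subsection{Completion of the proof}

Choose a smooth $\chi_0:\R\to[0,1]$ which vanishes near $\alpha$ and satisfies $\chi_0(u_0)=1$ at all boundary points where $a_p(x,\n u_0)\cdot\nu\ne0$. Fix $h>0$ with $h\sup|\chi_0'|\le1/2$, and let $g=u_0+h\chi_0(u_0)e^{\Lambda_0b/h}$. On $\partial\om$ we have $\n g=(1+h\chi_0')\n u_0+\Lambda_0\chi_0\nu$. Hence $a_p(x,\n g)\cdot\nu\ge0$ for $\Lambda_0$ large. Moreover $0\le g-u_0\le|u_0-\alpha|/2$.

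We now use the generation barrier of \cite[Section 5]{AGHMS}. It is proved there that $Y_\xi>0$ and $|Y_{\xi\xi}|\le Ce^{\mu\tau}Y_\xi$ for $\xi$ in a bounded set. By \eqref{lap}, the function $Y(t/\ep^2,g+C\ep^2(e^{\mu t/\ep^2}-1))$ is then a super-solution for $t\le t^\ep$, if $C$ is large. At $t=t^\ep$ its second argument is at most $g+C\ep$. The travel time computed in the proof of Proposition \ref{p:gen} then gives $M=M(\sigma)$ such that
\[
\ue(x,t^\ep)\le\sigma\le u^+(x,0)\qquad\text{where }u_0(x)\le\alpha-M\ep .
\]
Elsewhere $\psi^\ep(x,0)\ge(cK-CM)\ep$. So for $K$ large, $u^+(x,0)\ge1+\sigma/2\ge\ue(x,t^\ep)$ there.

Lemma \ref{l:comp} gives $\ue(\cdot,t+t^\ep)\le u^+(\cdot,t)$ for $0\le t\le T$. A time shift by $t^\ep$ changes $\psi$ by $o(\ep)$. Therefore, for $t^\ep\le t\le T$,
\[
\ue\le Ce^{-c|\psi|/\ep}+\sigma e^{-\beta(t-t^\ep)/\ep^2}+C\ep\qquad\text{where }\psi\le0 .
\]
With Proposition \ref{p:gen}(i) and Remark \ref{r:sym}, this proves \eqref{cl}.

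The same bounds give $\int_\om(|f(\ue)|+W(\ue))\le C\ep$ for $t\in[T/2,T]$. Testing $(P^\ep)$ with $\ue$, we get $\int_{T/2}^T\int_\om a(x,\n\ue)\le C/\ep$. So $\mathcal F(\ue)\le C/\ep$ at some time in $[T/2,T]$, and hence at all later times. Thus $\int_\om W(\ue)\le C\ep$ for $t\ge T$, which bounds the volume of the layer. For $t\le T$ this bound follows from \eqref{cl}. \qed

\section{Collision with the boundary: proof of Theorem \ref{t:opt}}\label{s:opt}

\subsection{A super-solution attracted by the boundary}

By \eqref{U0} we can fix $\kappa>0$ with $\kappa^2\ge K_f+1$ and $U_0'\ge ce^{-\kappa|z|}$. Let
\[
Z_1=\frac{|\ln\ep|}{12\kappa},\qquad U(z)=U_0(z)-\ep^{1/5}e^{\kappa z}\quad(z\le Z_1).
\]
In this range $\ep^{1/5}e^{\kappa z}\le\ep^{1/30}e^{-\kappa|z|}$. Hence $U_0'/2\le U'\le U_0'$, $|U''|\le CU_0'$ and $U\ge0$.

Let $\tilde b$ be the product of $b$ with a positive $C^2$ function equal to $1/\phi^0(x,\nu)$ on $\partial\om$. Then $|2a(x,\n\tilde b)-1|\le C|\tilde b|$ on $\ombar$. Given $t_2$, we consider $\tau=(t-t_2)/\ep^2$ in $[0,\tau_*]$, where $\tau_*=2Z_1\ep^{-1/3}$. Set
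\[
z=\frac{\tilde b(x)}\ep+Z_1-e^{-\beta\tau}-\ep^{1/3}\tau,\qquad Q=\ep^{1/4}+\sigma e^{-\beta\tau},\qquad u^+=U(z)+Q,
\]
where now $\sigma=\frac12\min(\beta/C_1,Q_0,\eta_0)$. Note that $z\le Z_1$ on $\ombar$.

\begin{lem}
For small $\ep$, $u^+$ is a super-solution of $(P^\ep)$ for $0\le\tau\le\tau_*$.
\end{lem}

\begin{proof}
On $\partial\om$, $\n u^+$ is a positive multiple of $\nu$, which gives the boundary inequality. By \eqref{lap},
\[
\ep^2\Lz u^+=U'\big(\beta e^{-\beta\tau}-\ep^{1/3}-\ep\Delta_\phi\tilde b\big)-\beta\sigma e^{-\beta\tau}-2a(x,\n\tilde b)U''-f(U+Q).
\]
Since $|\tilde b|\le\ep(|z|+Z_1+1)$, we have $|2a(x,\n\tilde b)-1||U''|\le C\el$. By the choice of $\kappa$ and \eqref{fQ},
\[
-U''-f(U+Q)\ge\ep^{1/5}e^{\kappa z}+Q(2\beta-C_1U_0').
\]
The terms containing $e^{-\beta\tau}$ have a nonnegative sum, because $C_1\sigma\le\beta/2$. Thus
\[
\ep^2\Lz u^+\ge\ep^{1/5}e^{\kappa z}+\ep^{1/4}(2\beta-C_1U_0')-C\ep^{1/3}.
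\]
Where $C_1U_0'\le\beta$, the second term dominates the third. The remaining values of $z$ form a fixed bounded set, on which the first term dominates the other two.
\end{proof}

\subsection{Proof of \eqref{fail}}

By Remark \ref{r:sym} we may assume $\lambda_*>0$. Let $\eta=\sigma/2\le1/4$. By \eqref{hit}, for $|x-x_*|\le\sqrt\ep$ and $0\le T-t\le\el$,
\[
\psi(x,t)=\lambda_*b(x)+\big(|\psi_t(x_*,T)|+o(1)\big)(T-t)+O(\ep).
\]
Take $t_2=T-c_1\el$ and $t_3=t_2+\ep^2\tau_*=t_2+o(\ep)$. If $c_1$ and then $c$ are small enough, we have for $x\in\ombar$
\begin{align*}
\psi(x,t_2)&\le-c\el&&\text{if }|x-x_*|\le\sqrt\ep\text{ and }\tilde b(x)\le-\ep Z_1/2,\\
\psi(x,t_3)&\ge c\el&&\text{if }|x-x_*|\le\ep .
\end{align*}
Suppose that \eqref{fail} holds at no point. Then $\ue(\cdot,t_2)\le\eta$ on the first of these sets, and $\ue(\cdot,t_3)\ge1-\eta$ on the second.

At time $t_2$ we have $u^+\ge\sigma$ everywhere. Where $\tilde b\ge-\ep Z_1/2$, we have $z\ge Z_1/2-1$, and hence $u^+\ge1+\eta\ge\ue$. Thus $\ue\le u^+$ at time $t_2$ for $|x-x_*|\le\sqrt\ep$. At time $t_3$ we have $z\le-Z_1$, so $u^+\le\eta$ on all of $\ombar$. Lemma \ref{l:comp} now yields
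\[
C^{-1}\ep^N\le I(t_3)\le e^{C\tau_*}I(t_2)\le C\exp\big(C\ep^{-1/3}|\ln\ep|-2\ep^{-1/2}\big).
\]
This is false for small $\ep$, so \eqref{fail} is proved.

\subsection{An example}

Let $\om=\{1<|x|<3\}$, $a=|p|^2/2$, $m=1$, and
\[
\psi(x,t)=|x|^2+2(N-1)t-4,\qquad u_0=\alpha+\psi(\cdot,0).
\]
The sphere $\Gamma_t$ hits the inner boundary at $T=3/(2N-2)$, and \eqref{hit} holds there.

We claim that $v=\alpha+\min(\psi,5)$ solves $(P^0)$. It solves the equation in $\om$, being a nondecreasing function of the smooth solution $\psi$. For $t>0$ it is constant near the outer boundary. Consider the inner boundary. Since $v$ is nondecreasing in $|x|$, a test function touching from above has $\n\varphi\cdot\nu\le0$. A test function touching from below with $\n\varphi\cdot\nu<0$ can occur only where $\psi<5$. It has $\n\varphi=kx$ with $0<k\le2$, and its restriction to the unit sphere has a local maximum. Hence $F\le(N-1)k\le2(N-1)=\varphi_t$, which proves the claim.

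We may therefore replace $\psi$ by $v-\alpha$ in \eqref{fail}. So \eqref{main} fails on $[t^\ep,T]$ if $\el$ is replaced by any $o(\el)$. This completes the proof of Theorem \ref{t:opt}. \qed

\begin{rem}
Convexity of $\om$ does not restore the $O(\ep)$ estimate. If $\om=\{|x|<2\}$, $a=|p|^2/2$ and $m=e^{-N|x|^2/2}$, then spheres move by $\dot R=NR-(N-1)/R$. The unit sphere thus reaches $\partial\om$ with positive speed, and \eqref{fail} applies.
\end{rem}

\end{document}
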